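\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\cspn}{\overline{\operatorname{span}}}

\begin{document}

\title[Exact groups and the Baum--Connes conjecture]{Crossed products of operator algebras by exact groups and the Baum--Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

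\begin{abstract}
We show that the Baum--Connes conjecture with coefficients in (not necessarily selfadjoint) operator algebras fails for an exact group. More precisely, we construct a finitely generated exact group $G$ and an action of $G$ on a separable operator algebra $E$ such that $K_*(\ell^1(H,E))=0$ for every subgroup $H$ of $G$, while $K_*(E\rtimes_rG)\neq0$. Thus the Oka principle and the going-down principle for reduced crossed products fail as well. The obstruction is a ghost idempotent, an object which exactness rules out for $C^*$-algebra coefficients. The group is a limit of hyperbolic groups and has property (T).
\end{abstract}

\maketitle

\section{Introduction}
The main tool for computing the $K$-theory of a reduced crossed product $A\rtimes_rG$ is the Baum--Connes conjecture with coefficients. For a discrete group $G$ it predicts that the assembly map
\begin{equation}\label{eq-assembly}
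K_*^{\mathrm{top}}(G;A)\longrightarrow K_*(\ell^1(G,A))\longrightarrow K_*(A\rtimes_rG)
\end{equation}
is bijective. Higson, Lafforgue and Skandalis \cite{HLS} disproved the conjecture by means of Gromov's non-exact groups \cite{Gro}. For such a group there is an invariant ideal $I$ in a $C^*$-algebra $A$ for which the canonical map
\begin{equation}\label{eq-Psi}
\Psi:(A\rtimes_rG)/(I\rtimes_rG)\longrightarrow (A/I)\rtimes_rG
\end{equation}
annihilates a projection with non-trivial $K$-theory class, a so-called ghost. For exact groups $\Psi$ is always an isomorphism, and the reformulation by Baum, Guentner and Willett \cite{BGW} leaves the conjecture unchanged. A counterexample without coefficients has recently appeared in \cite{OAI}, but we are not aware of any counterexample in which the group is known to be exact.

The map (\ref{eq-assembly}) makes sense for every norm closed algebra $A$ of Hilbert space operators. Its first half is defined for Banach algebras \cite{L1}. Crossed products of operator algebras were introduced by Katsoulis and Ramsey \cite{KR}, and the theory was extended to operator systems by Harris and Kim \cite{HK} and to $C^*$-operator systems and $C^*$-operator bimodules by Amini, Echterhoff and Nikpey \cite{AEN}. Universal crossed products in these categories are known to behave badly (see \cite{HK,DT}). Reduced crossed products have so far followed the selfadjoint theory closely; for instance, Imai--Takai duality carries over \cite{AEN}. It is therefore natural to ask whether their $K$-theory is still computed by (\ref{eq-assembly}) when $G$ is exact.

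This question also bears on the classical conjecture. Lafforgue explains in \cite{L2} that strong property (T) obstructs the known methods for groups like $SL_3(\Z)$. He suggests instead a version of Bost's Oka principle \cite{Bost}, which would compare a reduced crossed product with smaller completions such as $\ell^1(G,A)$. Bost's theorem is a statement about Banach algebras, and one would like to know whether such a comparison can be made without using the involution of $A$.

We show that the answer to both questions is negative. We construct a finitely generated exact group $G$ and a separable $G$-operator algebra $E$ with
$$K_*(\ell^1(H,E))=0\quad\text{for all subgroups }H\subseteq G\qquad\text{and}\qquad K_*(E\rtimes_rG)\neq0.$$
So the assembly map is not surjective. In particular, the $K$-theory of $E\rtimes_rG$ is not detected by the finite subgroups of $G$, contrary to the going-down form of the conjecture (see \cite{CEO,MN}). Our coefficient algebras are not selfadjoint, and the conjecture with $C^*$-coefficients for exact groups is not settled here. The result shows that a proof for all exact groups would have to use the involution.

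Without an involution, exactness of $G$ no longer forces $\Psi$ to be injective. This is related to the failure of the approximation property, which Lafforgue and de la Salle \cite{LS} proved for $SL_3(\Z)$ by comparing averages over spheres of different radii. We borrow the idea of such a comparison. To get an idempotent in the kernel of $\Psi$, however, we need an estimate which survives arbitrarily long products. We obtain it by distributing the positive words of lengths $3$ and $4$ in a large alphabet into finite sets, called blocks, and by arranging that every product of blocks lies in a coset of a finite subgroup of $G$. The main work is to impose these infinitely many overlapping conditions without losing exactness.

Section \ref{sec-prel} collects the results we quote. In Section \ref{sec-chains} we introduce the blocks and the subgroups which have to become finite. In Section \ref{sec-filling} we study the Dehn filling of one such subgroup. In Section \ref{sec-group} we fill all of them, the smaller ones first, in the spirit of \cite{AGM1} and of Wise's graded small cancellation theory \cite{Wise}, and we prove that the limit is exact. As in \cite{Gro}, expanders among the relations give property (T). Finally, in Section \ref{sec-K} we construct a graded operator algebra with an unexpected character and turn it into a crossed product by an explicit case of Katayama duality. This gives the ghost (Theorem \ref{thm-ghost}) and the algebra $E$ (Theorem \ref{thm-main}).

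\section{Preliminaries}\label{sec-prel}
All groups are discrete. A \emph{$G$-operator algebra} is a closed subalgebra $A$ of some $\B(\mathcal H)$ with an action $\alpha$ of $G$ by completely isometric automorphisms. No approximate unit is required. The quotient by a closed invariant ideal is again a $G$-operator algebra \cite{BRS}. The reduced crossed product $A\rtimes_rG$ is the completion of the algebra of finite sums $\sum a_gu_g$ in the operator norm of the matrix $(\alpha_{x^{-1}}(a_{xy^{-1}}))_{x,y\in G}$. This formula shows that equivariant completely bounded maps descend to the crossed products, that complete isometries descend to complete isometries, and that every element is determined by its Fourier coefficients $a_g$. If $\alpha=\Ad v$ for a unitary representation $v$ on $\mathcal H$, then $au_g\mapsto av_g\otimes\lambda_g$ is completely isometric, where $\lambda$ is the left regular representation.

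A group $G$ with a finite generating set $S$ is exact if and only if for every $\eps>0$ there are $R>0$ and probability measures $m_x$ on $G$, for $x\in G$, such that $m_x$ is supported within distance $R$ of $x$ and $\|m_x-m_{xs}\|_1\leq\eps$ for all $s\in S$ (see \cite{Oz} and \cite[Chapter 5]{BO}).

Geodesics are edge paths in Cayley graphs, and $d$ is the word metric. For a hyperbolic group we choose $\delta$ such that every vertex on one side of a geodesic $k$-gon is within $(k-2)\delta$ of a vertex on another side. A subgroup $H$ is \emph{almost malnormal} if $H\cap gHg^{-1}$ is finite for $g\notin H$. For a collection of subgroups one requires in addition that conjugates of different members have finite intersection. A statement holds for all \emph{sufficiently deep} $K\lhd H$ if it holds for all normal subgroups of finite index which avoid a certain finite subset of $H\smallsetminus\{1\}$.

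We need the Dehn filling theorem together with its Greendlinger lemma.

\begin{theorem}\label{thm-filling}
Let $H$ be an infinite, quasiconvex, almost malnormal subgroup of a hyperbolic group $\Gamma$. There is a constant $C$ such that, for every $D$, the following hold for all sufficiently deep $K\lhd H$, where $N$ is the normal closure of $K$ in $\Gamma$.
\begin{enumerate}
\item The group $\Gamma/N$ is hyperbolic.
\item If $y'\in Ny$ and $y'\neq y$, then every geodesic from $y$ to $y'$ has a subsegment $[a,b]$ of length at least $D$ which lies within distance $C$ of a coset $gH$, and such that $d(ka,b)\leq C$ for some $k\in gKg^{-1}$.
\end{enumerate}
\end{theorem}

Part (1) is due to Osin \cite{Os}. Part (2) is the pointed Greendlinger lemma of \cite[Section 5]{DGO}, read in the Cayley graph. Indeed, attach hyperbolic cones of a fixed radius to the rescaled Cayley graph along neighbourhoods of the cosets of $H$. This space does not depend on $K$, and the conjugates of a sufficiently deep $K$ form a very rotating family on it. By that lemma a geodesic from $y$ to $y'$ in this space passes through an apex, and a non-trivial rotation $k$ moves its entry point into the cone to within bounded distance of its exit point. These two points are far apart since $K$ is deep. By bounded coset penetration every Cayley geodesic from $y$ to $y'$ passes uniformly close to both.

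A hyperbolic group is \emph{virtually special} if a subgroup of finite index is the fundamental group of a compact special cube complex. We only use that finitely generated virtually free groups are virtually special, that virtually special groups are residually finite, and the following two theorems of Wise \cite{Wise} (see also \cite{AGM2}).

\begin{theorem}\label{thm-Wise}
Let $\Gamma$ be a hyperbolic group.
\begin{enumerate}
\item Suppose that $\Gamma$ is virtually special and that $H_1,\dots,H_r$ is an almost malnormal collection of quasiconvex subgroups. Then there are subgroups $\dot H_i\subseteq H_i$ of finite index such that $\Gamma/\langle\!\langle K_1,\dots,K_r\rangle\!\rangle$ is virtually special whenever the $K_i\lhd H_i$ have finite index and $K_i\subseteq\dot H_i$.
\item If $\Gamma$ is an amalgamated product of two virtually special groups over a quasiconvex subgroup, then $\Gamma$ is virtually special.
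\end{enumerate}
\end{theorem}

Finally, we use the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS}.

\begin{theorem}\label{thm-LPS}
Let $p\equiv1\bmod4$ be a prime, let $\Lambda$ be free of rank $(p+1)/2$, and let $\sigma_1,\dots,\sigma_{p+1}$ be the free generators and their inverses. For every finite subset of $\Lambda$ there is a finite quotient of $\Lambda$, injective on this subset, such that $\|\sum_i\pi(\sigma_i)\|\leq2\sqrt p$ for all its non-trivial irreducible unitary representations $\pi$.
\end{theorem}

\section{Blocks, chains and sheets}\label{sec-chains}
Fix a prime $p\equiv1\bmod 4$ with
$$\eps_0:=\frac{4\sqrt p}{p+1}\leq10^{-3},$$
put $\Delta=p+1$, and fix a prime $m>2^{2\Delta+1}$. We regard $S=\Z/m\Z$ as an alphabet and denote by $F$ the free group on $S$. For $t=(t_1,\dots,t_4)\in S^4$ consider the positive words
\begin{align*}
r_i(t)&=(t_1+2^i,\ t_2+it_3,\ t_4+2^i),&&1\leq i\leq\Delta,\\
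r_i(t)&=(t_1+2^i,\ t_2+it_4,\ t_3+it_1,\ t_4+2^i),&&\Delta<i\leq2\Delta.
\end{align*}
We call $\{r_1(t),\dots,r_{2\Delta}(t)\}$ a \emph{block} and write $W$ for the set of blocks. For $w\in W$ let $\nu_w,\nu_w'\in\C F$ be the averages of its words of length $3$ and of length $4$, respectively. Let $\mu\in\C F$ be the average of the letters.

\begin{lemma}\label{lem-blocks}
The words of a block have distinct first letters and distinct last letters. A block is determined by the first three letters of any two of its words, and also by their last three letters. Moreover,
\begin{equation}\label{eq-average}
\frac1{|W|}\sum_{w\in W}\nu_w=\mu^3\qquad\text{and}\qquad\frac1{|W|}\sum_{w\in W}\nu_w'=\mu^4.
\end{equation}
\end{lemma}
\begin{proof}
The differences $2^i-2^j$ with $i\neq j$ are non-zero and pairwise distinct modulo $m$. This proves the first assertion and shows that the first letters of $r_i(t)$ and $r_j(t)$ determine $i,j,t_1$, while the last letters determine $i,j,t_4$. If one of the two words is short, we therefore know both $t_1$ and $t_4$, and the middle letters give $t_2,t_3$. If both are long, their middle letters determine $t$. Equation (\ref{eq-average}) holds since each map $t\mapsto r_i(t)$ is affine and surjective.
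\end{proof}

\begin{definition}
A \emph{link} is a block or a singleton $\{s\}$ with $s\in S$. A \emph{chain} is a finite, possibly empty, sequence $Q=(w_1,\dots,w_k)$ of links. We identify $Q$ with the labelled graph which has \emph{joints} $v_0,\dots,v_k$ and, for each word in $w_i$, a directed arc from $v_{i-1}$ to $v_i$ spelling this word. A chain is \emph{tight} if it begins and ends with a block. A \emph{degeneration} of $Q$ is a chain obtained by deleting all arcs but one from one of its blocks.
\end{definition}

By Lemma \ref{lem-blocks} the graph $Q$ is folded: a path is determined by its initial vertex and its label, and reduced paths have reduced labels. So $\pi_1(Q,v_0)$ is a subgroup of $F$. A \emph{morphism} of chains is a label preserving map of directed graphs. The only morphism from $Q$ to itself is the identity, since every longest directed path starts at $v_0$.

\begin{lemma}\label{lem-overlap}
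Let $P$ be a tight chain and let $\gamma$ be a reduced path between two joints of $P$. Suppose that a path $\gamma'$ in a chain $Q$ has the same label. Then $\gamma$ lies in a degeneration of $P$, or $\gamma'=\phi\circ\gamma$ for a morphism $\phi:P\to Q$.
\end{lemma}
\begin{proof}
If two different words of a block $w$ can be read in $Q$ starting at a vertex $v$, then $v$ is the initial joint of a block of $Q$, and this block is $w$ by Lemma \ref{lem-blocks}. In particular both readings end at the same vertex. The same holds for two words ending at $v$.

The path $\gamma$ is a sequence of whole arcs. When it visits a joint $v$ for the first time, let $\phi(v)$ be the position of $\gamma'$. We claim that $\gamma'$ is at $\phi(v)$ at every later visit as well. By induction it suffices to consider the crossing of a link which has been crossed before. If the same arc is used, the claim follows since $Q$ is folded. If a different arc is used, it follows from the first paragraph, which also shows that $\phi$ extends over this block. So if every block of $P$ is crossed along two different arcs, then $\phi$ extends to a morphism. Otherwise $\gamma$ lies in a degeneration.
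\end{proof}

Now let $\Gamma$ be any quotient of $F$, with generating set $S$. We write $H_Q$ for the image of $\pi_1(Q,v_0)$ in $\Gamma$.

\begin{definition}
A \emph{$Q$-sheet} in $\Gamma$ is a pair $Y=(Q,gH_Q)$ with $g\in\Gamma$. Its \emph{points of type $v$}, for a vertex $v$ of $Q$, are the elements $gr$, where $r$ labels a path from $v_0$ to $v$. Its stabilizer is $H_Y=gH_Qg^{-1}$. If $Z$ is a $P$-sheet, we write $Z\preceq Y$ if there are a morphism $\phi:P\to Q$ and a point which has some type $v$ in $Z$ and type $\phi(v)$ in $Y$.
\end{definition}

The group $H_Y$ is transitive on the points of each type, and a $Q$-sheet is determined by one point together with its type. If $Z\preceq Y$, then $H_Z\subseteq H_Y$. The sheets of the empty chain are the single points. In metric statements we identify a sheet with its set of points.

\begin{definition}\label{def-admissible}
A \emph{rectangle} consists of two sheets $Y,Y'$ and two geodesics $\gamma,\gamma'$ from $Y$ to $Y'$. We call $\Gamma$ \emph{admissible} if the following hold.
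\begin{enumerate}
\item[(A1)] $\Gamma$ is hyperbolic.
\item[(A2)] Every geodesic between points of types $v$ and $v'$ of a $Q$-sheet has the label of a path from $v$ to $v'$ in $Q$.
\item[(A3)] There is a constant $\kappa$ such that every rectangle with $d(\gamma,\gamma')>\kappa$ is the image of a rectangle in $F$.
\end{enumerate}
\end{definition}

Clearly $F$ is admissible. Condition (A2) implies that sheets are convex and that a point has only one type in a given sheet. It also implies that all $H_Q$ are quasiconvex. It is important that the constant in the next lemma does not depend on the chain of $Y$.

\begin{lemma}\label{lem-full}
Let $\Gamma$ be admissible and let $P$ be a tight chain such that $H_{P'}$ is finite for all degenerations $P'$ of $P$. Then for every $c$ there is a constant $D(c)$ with the following property. If $Z$ is a $P$-sheet, $Y$ is any sheet, and their $c$-neighbourhoods intersect in a set of diameter at least $D(c)$, then $Z\preceq Y$.

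In particular, the stabilizers of different $P$-sheets have finite intersection, so $H_P$ is almost malnormal.
\end{lemma}
\begin{proof}
There are geodesics of length at most $2c$ from points $z,z'\in Z$ to $Y$ with $d(z,z')\geq D(c)-2c$. If $D(c)$ is large, the resulting rectangle lifts to $F$. Since the Cayley graph of $F$ is a tree, the geodesic between the lifts of $z$ and $z'$ lies in the lifts of both sheets, except for at most $2c$ edges at either end. Remove at most three further edges at either end, so that it runs between joints of $P$. Its label then has length at least $D(c)-6c-6$ in $\Gamma$. On the other hand, the labels of paths in degenerations of $P$ form a finite subset of $\Gamma$. So Lemma \ref{lem-overlap} gives $Z\preceq Y$ if $D(c)$ is large.

If $Y$ is also a $P$-sheet, then $Z\preceq Y$ means $Z=Y$. An infinite subgroup of $H_Z\cap H_Y$ has an unbounded orbit at bounded distance from both sheets, which proves the last assertion.
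\end{proof}

\section{Filling a chain}\label{sec-filling}
Throughout this section $\Gamma$ and $P$ are as in Lemma \ref{lem-full}, and $H_P$ is infinite. Let $C$ be the constant of Theorem \ref{thm-filling} for $H=H_P$. Taking all constants to be integers, put
$$D_1=D(C+4\delta),\quad C_1=C+4D_1+8\delta,\quad C_2=C_1+6\delta,\quad D_2=D(C_2).$$
We let $D$ be large and take $K\lhd H_P$ sufficiently deep for this $D$. Let $N$ be the normal closure of $K$ and let $\bar\Gamma=\Gamma/N$. We denote images in $\bar\Gamma$ by a bar and write $\bar d(x,y)=d(\bar x,\bar y)$. A path in $\Gamma$ is \emph{taut} if its image is a geodesic. For a $P$-sheet $Z=(P,gH_P)$ put $K_Z=gKg^{-1}$, and for any sheet $Y$ put
$$M_Y=\langle K_Z: Z\text{ is a $P$-sheet with }Z\preceq Y\rangle\subseteq H_Y\cap N.$$

\begin{lemma}\label{lem-cell}
Let $Y,Y'$ be sheets and let $y'\in Ny$ satisfy $d(y,y')=d(M_Yy,M_{Y'}y')>0$. Suppose that $y$ and $y'$ are joined by a concatenation of at most five geodesics, and call those which lie neither in $Y$ nor in $Y'$ free. If $D$ is large, then
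\begin{enumerate}
\item one of the free geodesics has length at least $D/6$;
\item there are points $a,b$ on free geodesics, both within $C_1$ of one $P$-sheet, with $d(a,b)\geq D-C_1$ and $\bar d(a,b)\leq C_1$. They do not lie on a common taut path.
\end{enumerate}
\end{lemma}
\begin{proof}
Theorem \ref{thm-filling} gives a segment $[a_0,b_0]\subseteq[y,y']$ within $C$ of a $P$-sheet $Z$ and an element $k\in K_Z$ with
$$d(y,k^{-1}y')=d(ky,y')\leq d(y,y')-D+C<d(y,y').$$
Hence neither $Z\preceq Y$ nor $Z\preceq Y'$. By Lemma \ref{lem-full}, at most $2D_1$ vertices of $[a_0,b_0]$ are within $4\delta$ of $Y\cup Y'$. All others are within $4\delta$ of a free geodesic. A geodesic of length $l$ accounts for at most $l+8\delta+1$ of them, which gives (1). It also follows that there are points $a,b$ on free geodesics within $2D_1+4\delta$ of $a_0,b_0$, respectively. These satisfy (2) once $D>2C_1$.
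\end{proof}

When only one sheet is involved, we apply the lemma with a single point as $Y'$.

\begin{proposition}\label{prop-admissible}
Let $n\geq1$. For all sufficiently deep $K$ the following hold.
\begin{enumerate}
\item $\bar\Gamma$ is admissible.
\item If $\nu\in N$ and both $x$ and $\nu x$ are within $9n$ of a sheet $Y$, then $\nu\in M_Y$. In particular $H_{\bar Y}=H_Y/M_Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Condition (A1) is part of Theorem \ref{thm-filling}. For (A2), let $x,y\in Y$ have types $v,v'$, and lift a geodesic from $\bar x$ to $\bar y$ to a taut path $\gamma$ from $x$ to some $y'\in Ny$. Replace $y$ by a point of $M_Yy$ closest to $y'$. This does not change its type. If $y\neq y'$, then Lemma \ref{lem-cell}, applied to $[y,x]\cup\gamma$, puts both $a$ and $b$ on $\gamma$, which is impossible. So $y=y'$, and we can apply (A2) in $\Gamma$.

For (A3), consider a rectangle in $\bar\Gamma$ with $d(\bar\gamma,\bar\gamma')>\max(\kappa,C_1)$. Lift successively $\bar Y$, $\bar\gamma$, $\bar Y'$ and $\bar\gamma'$, so that $\gamma$ joins $Y$ to $Y'$ and $\gamma'$ ends in $Y'$. Let $y'$ be the initial point of $\gamma'$ and choose $y\in Y$ with $\bar y=\bar y'$. Translate $y$ by $M_Y$ and $\gamma'$ by $M_{Y'}$ so that $d(y,y')$ is minimal. If $y\neq y'$, apply Lemma \ref{lem-cell} to the path through $Y,\gamma,Y',\gamma'$. One of $a,b$ lies on $\gamma$ and the other on $\gamma'$, so $d(\bar\gamma,\bar\gamma')\leq C_1$, a contradiction. Thus the rectangle lifts to $\Gamma$, and from there to $F$.

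(2) Suppose that $\nu x\notin M_Yx$, and replace $x$ by a point of $M_Yx$ closest to $\nu x$. Join these two points by a geodesic to $Y$, a geodesic in $Y$, and a geodesic from $Y$. The free ones have length at most $9n$, contradicting Lemma \ref{lem-cell}(1) if $D>54n$.
\end{proof}

The next proposition is the key to exactness. It decomposes $\bar\Gamma$ into neighbourhoods of sheets whose radius does not depend on $K$. The averaging in its proof is of the kind used to prove exactness of hyperbolic groups (see \cite{Tu} and \cite[Section 5.3]{BO}).

\begin{definition}
An \emph{$(\eps,R)$-partition} of a quotient of $F$ assigns to every sheet $Y$ and every group element $x$ a probability measure $\xi(Y,x)$ on the set of sheets within distance $R$ of $x$, such that
$$\xi(gY,gx)=g\xi(Y,x)\quad\text{and}\quad\|\xi(Y,x)-\xi(Y,xs)\|_1\leq\eps$$
for all group elements $g$ and all $s\in S$. It has \emph{size $L$} if all measures are supported on sheets of chains with at most $L$ links.
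\end{definition}

\begin{proposition}\label{prop-partition}
For every $\eta>0$ there is an $n$ such that $\bar\Gamma$ has an $(\eta,8n)$-partition for all sufficiently deep $K$.
\end{proposition}
\begin{proof}
Let $n>C_2+D_2+2\delta$ and let $D$ be large compared with $n$. Fix a sheet $\bar Y$ and call $h(x)=d(\bar x,\bar Y)$ the \emph{level} of $x$ and of $\bar x$. A \emph{descent} is a path in $\Gamma$ whose image is a shortest path to $\bar Y$. Descents are taut, and the level drops by one at each step.

Suppose that a descent $\gamma$ has level $l\geq n$ at time $t$. If $\gamma[t,t+D_2]$ lies within $C_2$ of a $P$-sheet, this sheet is unique by Lemma \ref{lem-full}, and we call it $Z(\gamma,l)$. Otherwise put $Z(\gamma,l)=(P,\gamma(t)H_P)$. For $h(x)\geq6n$, $4n<h(x)-l\leq5n$ and $0\leq k\leq n$, let $\mathcal Z_k(x,l)$ be the set of images in $\bar\Gamma$ of the sheets $Z(\gamma,l)$, where $\gamma$ runs through the descents starting within distance $k$ of $x$. This set is non-empty and depends on $x$ only through $\bar x$. Its members are within $8n$ of $\bar x$. We claim that
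\begin{equation}\label{eq-bound}
|\mathcal Z_n(x,l)|\leq M,
\end{equation}
where $M-1$ is the number of $P$-sheets meeting a ball of radius $C_2+4\delta$ in $\Gamma$. Note that $M$ does not depend on $n$, $K$ or $\bar Y$.

Fix a descent $\gamma_1$ starting at $x$. Let $\gamma_2$ be a descent starting at $x'$, where $d(x,x')\leq n$, and let $z=\gamma_2(t)$ be its point of level $l$. Then $3n\leq t\leq6n$, so $z$ is more than $2\delta$ away from $[x,x']$. If $z$ is within $2\delta$ of $\gamma_1$, then it is within $4\delta$ of the point of level $l$ on $\gamma_1$. This leaves at most $M-1$ possibilities for $Z(\gamma_2,l)$.

Assume now that $d(z,\gamma_1)>2\delta$. Let $Y_i$ be a lift of $\bar Y$ containing the end of $\gamma_i$. Then $Y_1\neq Y_2$, since otherwise a thin quadrilateral would put $z$ within $2\delta<l$ of $Y_1$. Choose $y\in Y_1$ and $y'\in Y_2$ with the same image and the same type, and move them by $M_{Y_1}$ and $M_{Y_2}$ to minimal distance. They are different because $Y_1\neq Y_2$. Lemma \ref{lem-cell} gives points $a,b$ on $\gamma_1\cup[x,x']\cup\gamma_2$ within $C_1$ of a $P$-sheet $Z$. Every point $c$ of this union satisfies $\bar d(x,c)\geq d(x,c)-2n$. Hence
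$$|d(x,a)-d(x,b)|\leq2n+C_1\quad\text{and}\quad d(x,a)+d(x,b)\geq D-C_1,$$
so both distances exceed $20n$. Since $a$ and $b$ do not lie on the same descent, we get $\{a,b\}=\{\gamma_1(t_1),\gamma_2(t_2)\}$ with $t_1,t_2\geq19n$.

In the quadrilateral with corners $x,x',\gamma_2(t_2),\gamma_1(t_1)$ the point $z$ must be within $2\delta$ of $[a,b]$. As $Z$ is convex, $z$ is within $C_1+4\delta$ of $Z$, and $\gamma_2[t,t_2]$ is within $C_2$ of $Z$. So $Z(\gamma_2,l)=Z$. Moreover $d(x,Z)\leq8n$ and $d(\gamma_1(t_1),Z)\leq C_1$, so $\gamma_1[9n,10n]$ is within $C_2$ of $Z$. By Lemma \ref{lem-full} this determines $Z$ in terms of $\gamma_1$, and (\ref{eq-bound}) follows.

For $h(x)\geq6n$ let $\xi'(\bar x)$ be the average of the uniform measures on $\mathcal Z_k(x,l)$ over $1\leq k\leq n-1$ and over the $n$ allowed levels $l$. Suppose that $x,x'$ are adjacent and have level at least $6n$. They have at least $n-1$ allowed levels in common, and for these
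$$\mathcal Z_{k-1}(x,l)\subseteq\mathcal Z_k(x',l)\subseteq\mathcal Z_{k+1}(x,l).$$
By (\ref{eq-bound}) the outer sets agree for all but $2M$ values of $k$. Thus
$$\|\xi'(\bar x)-\xi'(\bar x')\|_1\leq\frac{4M}{n-1}+\frac2n.$$
Let $f$ be $0$ on $[0,7n]$, $1$ on $[8n,\infty)$, and affine in between. Define
$$\xi(\bar Y,\bar x)=\big(1-f(h(x))\big)\delta_{\bar Y}+f(h(x))\xi'(\bar x),$$
where $\delta_{\bar Y}$ is the point mass. The construction is equivariant, and the cut-off adds at most $2/n$ to the variation. It remains to choose $n$ large.
\end{proof}

\begin{lemma}\label{lem-start}
For every admissible quotient $\Gamma'$ of $F$ and every $\eps>0$ there are $R$ and $L$ such that $\Gamma'$ has an $(\eps,R)$-partition of size $L$.
\end{lemma}
\begin{proof}
Run the preceding proof in $\Gamma'$ with $N=\{1\}$, taking for $Z(\gamma,l)$ the point of level $l$ on $\gamma$. Now $Y_1=Y_2$, so only the first case in the proof of (\ref{eq-bound}) occurs. We obtain an $(\eps/2,8n)$-partition $\xi$ such that $\xi(Y,x)$ is supported on $Y$ and on single points. It remains to subdivide $Y$.

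Let $Y$ be a $Q$-sheet and $d(x,Y)\leq8n+1$. Choose a point $y\in Y$ nearest to $x$, equivariantly in the pair $(Y,x)$. For $o\in\Z/L\Z$ cut $Q$ at the joints $v_i$ with $i\equiv o\bmod L$. Let $Q_o$ be the first piece containing the type $v$ of $y$, and take the $Q_o$-sheet in which $y$ has type $v$. Let $\theta(Y,x)$ be the average over $o$ of the point masses at these sheets. For adjacent $x,x'$ the points $y,y'$ are joined, by (A2), by a path in $Q$ of length at most $16n+3$. It avoids the cuts for all but $16n+4$ values of $o$, and for these values the two sheets coincide. Hence $\theta$ has variation at most $\eps/2$ if $L$ is large. Now replace $\delta_Y$ by $\theta(Y,x)$ in $\xi(Y,x)$.
\end{proof}

\section{An exact group with property (T)}\label{sec-group}
We now fill all tight chains, one after the other. The blocks come first, and for them we choose special quotients.

\begin{lemma}\label{lem-expander}
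Let $w=\{r_1,\dots,r_{2\Delta}\}$ be a block. Every finite subset of $\pi_1(w)\smallsetminus\{1\}$ is avoided by a normal subgroup $K\lhd\pi_1(w)$ of finite index with the following property. If $\pi$ is a unitary representation of $F$ which is trivial on $K$, and $e_w$ is the projection onto the $\pi_1(w)$-fixed vectors, then
\begin{equation}\label{eq-expander}
\|\pi(\nu_wr_1^{-1})-e_w\|\leq\eps_0/2\qquad\text{and}\qquad\|\pi(\nu'_wr_1^{-1})-e_w\|\leq\eps_0/2.
\end{equation}
\end{lemma}
\begin{proof}
The group $\pi_1(w)$ is free on the elements $r_ir_1^{-1}$, $i\geq2$. Let $\Lambda$ be as in Theorem \ref{thm-LPS} and map $\pi_1(w)$ to $\Lambda*\langle\tau,\tau'\rangle$ by
$$r_ir_1^{-1}\mapsto\sigma_i\sigma_1^{-1},\qquad r_{\Delta+i}r_1^{-1}\mapsto\tau\sigma_i\tau'\sigma_1^{-1}\qquad(1\leq i\leq\Delta).$$
The image is the fundamental group of a folded graph on four vertices $x,y,x',y'$, with edges $\sigma_i$ from $x$ to $y$ and from $x'$ to $y'$, an edge $\tau$ from $x$ to $x'$, and an edge $\tau'$ from $y'$ to $y$. It has rank $2\Delta-1$, so the map is injective. By Baumslag's lemma \cite{Bau} there are retractions $\Lambda*\langle\tau,\tau'\rangle\to\Lambda$ which are injective on any given finite set. Compose with such a retraction and with a suitable quotient from Theorem \ref{thm-LPS}, and let $K$ be the kernel.

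The composition is onto: the $\sigma_i\sigma_1^{-1}$ generate the words of even length, and the spectral bound excludes a character with value $-1$ on all $\sigma_i$. The images of $\nu_wr_1^{-1}$ and $\nu_w'r_1^{-1}$ are two-sided translates of $\Delta^{-1}\sum_i\sigma_i$, which gives (\ref{eq-expander}).
\end{proof}

\begin{theorem}\label{thm-group}
There is an infinite exact quotient $G$ of $F$ such that
\begin{enumerate}
\item $H_Q\subseteq G$ is finite for every chain $Q$;
\item the estimates {\rm(\ref{eq-expander})} hold for all blocks and all unitary representations of $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Deleting singletons at the ends of a chain changes its group only by conjugation. Degeneration lowers the number of blocks, and a chain has only finitely many degenerations. So we can enumerate the tight chains as $P_1,P_2,\dots$ in such a way that the single blocks come first and each degeneration of $P_j$, with its outer singletons deleted, is empty or precedes $P_j$.

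\emph{Step 1: the construction.} We define admissible quotients $F=\Gamma_0\to\Gamma_1\to\cdots$ such that in $\Gamma_j$
\begin{enumerate}
\item[(a)] $H_{P_i}$ is finite for $i\leq j$;
\item[(b)] for every chain $Q$, the kernel of $\pi_1(Q)\to H_Q$ is normally generated by loops lying in images of morphisms $P_i\to Q$ with $i\leq j$;
\item[(c)] $H_Q$ is virtually special for every chain $Q$.
\end{enumerate}
Suppose that $\Gamma_{j-1}$ is given and put $P=P_j$. If $H_P$ is already finite, let $\Gamma_j=\Gamma_{j-1}$. Otherwise Section \ref{sec-filling} applies. Choose $n_j$ by Proposition \ref{prop-partition} for $\eta=2^{-j}$. We shall take $\Gamma_j=\bar\Gamma_{j-1}$ with $K$ so deep that Propositions \ref{prop-admissible} and \ref{prop-partition} hold for $n_j$. Then $\Gamma_j$ is admissible, (a) is clear, and (b) follows from Proposition \ref{prop-admissible}(2). We have to show that such a $K$ exists and can be chosen so that (c) holds.

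If $P$ is a block, then $H_P=\pi_1(P)$ by (b), and we take $K$ from Lemma \ref{lem-expander}. A morphism from a block to $Q$ maps onto a block of $Q$. So by (b) every $H_Q\subseteq\Gamma_j$ is a free product of free and finite groups, and (c) holds.

If $P$ is not a block, let $b$ bound the number of edges of $P_1,\dots,P_j$. Let $Y$ be a $Q$-sheet in $\Gamma_{j-1}$. The $P$-sheets $Z\preceq Y$ fall into finitely many $H_Y$-orbits, at most one for each morphism $P\to Q$. By Lemma \ref{lem-full} the stabilizers of representatives form an almost malnormal collection of quasiconvex subgroups of $H_Y$. By Theorem \ref{thm-Wise}(1), $H_Y/M_Y$ is virtually special whenever $K$ lies in a certain subgroup of finite index in $H_P$. We require this for the finitely many chains $Q$ with at most $b$ links. As $H_P$ is residually finite by (c), there are arbitrarily deep $K$ meeting these requirements.

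For a chain $Q$ with more than $b$ links we argue by induction on their number. Let $Q^+$, $Q^-$ and $Q^0$ be obtained by deleting the first link, the last link, and both. The image of a morphism $P_i\to Q$ with $i\leq j$ lies in $Q^+$ or in $Q^-$. So (b) and van Kampen's theorem, with base point $v_1$, give
$$H_Q\cong H_{Q^-}*_{H_{Q^0}}H_{Q^+}\quad\text{in }\Gamma_j.$$
All these groups are quasiconvex in $\Gamma_j$, and Theorem \ref{thm-Wise}(2) gives (c).

Let $G=\varinjlim\Gamma_j$. Assertions (1) and (2) hold by construction. By (A2), applied to the chains $(\{s\},\dots,\{s\})$, each letter has infinite order in every $\Gamma_j$. So $G$ is infinite.

\emph{Step 2: partitions pass to the next quotient.} Suppose that $\Gamma_{j-1}$ has an $(\eps,R)$-partition $\zeta$ of size $L$. We claim that $\Gamma_j$ has an $(\eps+2^{-j},R)$-partition of size $L$. This is a gluing argument as in \cite{DG}; see \cite{ZD} for a different way of importing such measures from a hyperbolic cover.

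We may assume that $\Gamma_j\neq\Gamma_{j-1}$. If $d(\bar x,\bar Z)\leq9n_j$ in $\Gamma_j$, choose lifts with $d(x,Z)\leq9n_j$ and let $\bar\zeta(\bar Z,\bar x)$ be the image of $\zeta(Z,x)$. By Proposition \ref{prop-admissible}(2) the pair $(Z,x)$ is unique up to translation by $N$. Hence $\bar\zeta$ is well defined and equivariant. If $d(\bar x,\bar Z)\leq8n_j$, then $\|\bar\zeta(\bar Z,\bar x)-\bar\zeta(\bar Z,\bar xs)\|_1\leq\eps$. Let $\xi$ be the $(2^{-j},8n_j)$-partition of $\Gamma_j$. Then
$$\zeta'(\bar Y,\bar x)=\sum_{\bar Z}\xi(\bar Y,\bar x)(\bar Z)\,\bar\zeta(\bar Z,\bar x)$$
is as claimed.

\emph{Step 3: exactness.} Given $\eps>0$, choose $i$ with $2^{-i}\leq\eps/2$ and apply Lemma \ref{lem-start} to $\Gamma_i$ and $\eps/2$. By Step 2 every $\Gamma_j$ with $j\geq i$ has an $(\eps,R)$-partition $\zeta_j$ of size $L$, with the same $R$ and $L$. Let $\mathcal Y$ be the finite set of sheets in $G$ which have at most $L$ links and lie within $R$ of the identity. For $x\in F$ let $f_j(x)$ be the image in $G$ of $x^{-1}\zeta_j(\{1\},x)$. It is a probability measure on $\mathcal Y$, and $\|f_j(x)-sf_j(xs)\|_1\leq\eps$. A pointwise cluster point $f$ of the $f_j$ factors through every $\Gamma_j$, hence through $G$. By (1) the sheets in $\mathcal Y$ are finite. Replacing each sheet in $xf(x)$ by the uniform measure on its points, we obtain measures $m_x$ as required for exactness.
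\end{proof}

From now on $G$ denotes this group. By (\ref{eq-expander}) we have
\begin{equation}\label{eq-small}
\|\pi(\nu_w-\nu_w')\|\leq\eps_0
\end{equation}
for all blocks $w$ and all unitary representations $\pi$ of $G$.

\begin{proposition}\label{prop-T}
If a unitary representation $\pi$ of $G$ has no non-zero fixed vector, then $T=1-\pi(\mu)$ is invertible and $\|T^{-1}\|\leq64$. In particular, $G$ has property {\rm(T)}.
\end{proposition}
\begin{proof}
Fix a vector $\xi$ and put $q=|\langle T\xi,\xi\rangle|$. The mean of $\|\pi(s)\xi-\xi\|^2$ over $s\in S$ is $2\operatorname{Re}\langle T\xi,\xi\rangle\leq2q$. In particular $\|T^*\xi\|^2\leq2q$.

For a block $w$ let $\beta_w$ be the mean of $\|\pi(r)\xi-\xi\|$ over its short words $r$, and put
$$x=\|(1-e_w)\xi\|,\qquad y=\|(1-e_w)\pi(r_1)\xi\|.$$
Both $\pi(\nu_w)\xi$ and $\pi(\nu_w)^*\xi$ are within $\beta_w$ of $\xi$. The operator $\pi(\nu_wr_1^{-1})$ commutes with $e_w$ and has norm at most $1/2$ on the range of $1-e_w$. Applying it to $\pi(r_1)\xi$, and its adjoint to $\xi$, we get $x\leq\beta_w+y/2$ and $y\leq\beta_w+x/2$. So $x,y\leq2\beta_w$. Since $\pi((\nu_w-\nu_w')r_1^{-1})$ is supported on $1-e_w$ on both sides, it follows that
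$$|\langle\pi(\nu_w-\nu_w')\xi,\xi\rangle|\leq\eps_0xy\leq4\eps_0\beta_w^2.$$
By (\ref{eq-average}) the mean of $\beta_w^2$ is at most $18q$, and therefore $|\langle\pi(\mu)^3T\xi,\xi\rangle|\leq72\eps_0q\leq q/4$. The identity $T=\pi(\mu)^3T+T\pi(1+\mu+\mu^2)T$ now gives
$$q\leq q/4+3\|T\xi\|\sqrt{2q},\qquad\text{that is,}\qquad|\langle T\xi,\xi\rangle|\leq32\|T\xi\|^2.$$
By polarization, $|\langle T\xi,\xi'\rangle|\leq64\|T\xi\|\|T\xi'\|$ for all $\xi,\xi'$. The kernel of $T^*$ consists of fixed vectors, so $T$ has dense range. Hence $\|\xi'\|\leq64\|T\xi'\|$.
\end{proof}

\section{Crossed products and $K$-theory}\label{sec-K}
For a chain $Q=(w_1,\dots,w_k)$ let $[Q]$ be the product set $w_1\cdots w_k\subseteq G$. It is contained in a single coset $H_Qg$ of the finite group $H_Q$. Testing on the characteristic functions of cosets, we find that
\begin{equation}\label{eq-coset}
\Big|\sum_gf(g)\Big|\leq\|\lambda(f)\|\quad\text{for all }f\in\C G\text{ supported in }[Q].
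\end{equation}
Choose a sequence of links $(\omega_n)_{n\in\Z}$ in which every chain occurs. For a link $w$ define $t_w\in\B(\ell^2\Z)$ by $t_w\delta_n=\delta_{n-1}$ if $\omega_n=w$, and $t_w\delta_n=0$ otherwise. These partial isometries have orthogonal sources and orthogonal ranges. Put $t_Q=t_{w_1}\cdots t_{w_k}$ and consider the unital operator algebra
$$B=\cspn\{t_Q\otimes\lambda_g: Q\text{ a chain},\ g\in[Q]\}\subseteq\B(\ell^2\Z)\otimes C_r^*(G).$$
Give each block the weight $c_w=1/(3|W|)$ and each singleton the weight $c_w=1/(3|S|)$, and put $c_Q=c_{w_1}\cdots c_{w_k}$. Then $\sum_Qc_Q=3$.

\begin{lemma}\label{lem-character}
There is a completely contractive character $\chi$ of $B$ with $\chi(t_Q\otimes\lambda_g)=c_Q$ for all $g\in[Q]$.
\end{lemma}
\begin{proof}
Let $b=\sum_Qt_Q\otimes\lambda(f_Q)$ be a finite sum, with $f_Q$ supported in $[Q]$. If $Q=(\omega_{n+1},\dots,\omega_{n+k})$, then $\lambda(f_Q)$ is the $(n,n+k)$-entry of $b$. So $b$ determines $f_Q$, and (\ref{eq-coset}) gives $|\sum_Qc_Q\sum_gf_Q(g)|\leq3\|b\|$. Thus $\chi$ is well defined and bounded. It is clearly multiplicative, hence contractive, hence completely contractive.
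\end{proof}

We now write $B\otimes\K$ as a crossed product, where $\K=\K(\ell^2G)$ has matrix units $e_{x,y}$. Let $G$ act by $\Ad(1\otimes\lambda)$ on the operator algebra
$$A=\cspn\{t_Q\otimes e_{x,y}: x^{-1}y\in[Q]\}\subseteq\B(\ell^2\Z)\otimes\K.$$
It is separable and has a contractive approximate unit in $1\otimes c_0(G)$. In the language of \cite{AEN}, it is the crossed product of $B$ by the coaction given by its $G$-grading, and the next lemma is Katayama duality for this coaction.

\begin{lemma}\label{lem-duality}
There is a completely isometric isomorphism $A\rtimes_rG\cong B\otimes\K$ with
$$(t\otimes e_{x,y})u_g\longmapsto(t\otimes\lambda_{x^{-1}y})\otimes e_{x,g^{-1}y}.$$
The same formula, without $t$, identifies $\K\rtimes_{\Ad\lambda,r}G$ with $C_r^*(G)\otimes\K$.
\end{lemma}
\begin{proof}
Represent $(t\otimes e_{x,y})u_g$ as $t\otimes e_{x,g^{-1}y}\otimes\lambda_g$, conjugate by the unitary $\sum_x1\otimes e_{x,x}\otimes\lambda_x^{-1}$, and flip the last two factors.
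\end{proof}

We use this identification from now on. The restriction of $\chi\otimes\id$ to $A$ is a completely contractive equivariant homomorphism
$$\psi:A\to\K,\qquad\psi(t_Q\otimes e_{x,y})=c_Qe_{x,y},$$
and $(\chi\otimes\id)(au_g)=\psi(a)\lambda_g$. Let $I=\ker\psi$ and $\mathcal D=(A\rtimes_rG)/(I\rtimes_rG)$.

\begin{theorem}\label{thm-ghost}
The kernel of the canonical homomorphism $\Psi:\mathcal D\to(A/I)\rtimes_rG$ contains an idempotent $e$ whose class has infinite order in $K_0(\mathcal D)$.
\end{theorem}
\begin{proof}
Consider the elements
$$X=3\sum_{s\in S}t_{\{s\}}\otimes\lambda_s\qquad\text{and}\qquad Y=3\sum_{w\in W}t_w\otimes\lambda(\nu_w-\nu_w')$$
of $B$. By (\ref{eq-small}) and the orthogonality of the $t_w$ we have $\|Y\|\leq3\eps_0$. The homomorphism $t_Q\otimes\lambda_g\mapsto c_Qg\in\C G$, defined on finite sums, sends $X$ to $\mu$. By (\ref{eq-average}) it sends $Y$ to $\mu^3-\mu^4$. Hence $X^3-X^4-Y$ is a finite sum $\sum_gb_g\otimes\lambda_g$ with $\chi(b_g\otimes\lambda_g)=0$ for every $g$. Consequently,
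$$(X^3-X^4-Y)\otimes e_{1,1}=\sum_g(b_g\otimes e_{1,g})u_g\in I\rtimes_rG.$$
So the image $x$ of $X\otimes e_{1,1}$ in $\mathcal D$ satisfies $\|x^3-x^4\|\leq0.003$. On the circle $|z-1|=1/100$ we have $|z^3-z^4|>0.009$, so this circle misses the spectrum of $x$. Let $e\in\mathcal D$ be the Riesz idempotent of $x$ for the enclosed disc.

The homomorphism $\chi\otimes\id$ vanishes on $I\rtimes_rG$, so it induces a homomorphism $\mathcal D\to\K$. This sends $x$, and hence $e$, to $e_{1,1}$. Therefore $[e]$ has infinite order.

On the other hand, $\psi$ induces an injective map $A/I\to\K$. The resulting homomorphism $(A/I)\rtimes_rG\to\K\rtimes_rG$ is injective, as one sees on Fourier coefficients. It sends $\Psi(x)$ to $\lambda(\mu)\otimes e_{1,1}$. Since $G$ is infinite, Proposition \ref{prop-T} shows that this element has no spectrum in the disc $|z-1|<1/64$. So $\Psi(e)=0$.
\end{proof}

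The passage from a ghost to a counterexample follows the pattern of \cite{HLS}. For a homomorphism $\phi:A_1\to A_2$ of Banach algebras let
$$\Cone(\phi)=\{(a,f)\in A_1\oplus C_0((0,1],A_2):f(1)=\phi(a)\}.$$
Recall that $K_*(\Cone(\phi))=0$ if and only if $\phi$ is an isomorphism in $K$-theory. Suppose that $\phi$ is a completely contractive equivariant homomorphism of $G$-operator algebras. Then $(a,f)\mapsto(a,\,t\mapsto f(t)-t\phi(a))$ is an equivariant complete isomorphism of $\Cone(\phi)$ onto the operator space $A_1\oplus C_0((0,1),A_2)$. It follows that
\begin{equation}\label{eq-cone}
\Cone(\phi)\rtimes_rG=\Cone(\phi\rtimes_rG).
\end{equation}

\begin{theorem}\label{thm-main}
There are a finitely generated exact group $G$ with property {\rm(T)} and a separable $G$-operator algebra $E$ such that
$$K_*(\ell^1(H,E))=0\quad\text{for all subgroups }H\subseteq G\qquad\text{and}\qquad K_*(E\rtimes_rG)\neq0.$$
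\end{theorem}
\begin{proof}
Let $\rho:A\to A/I$ be the quotient map, let $\iota:I\to\Cone(\rho)$ be the inclusion $a\mapsto(a,0)$, and put $E=\Cone(\iota)$. Since $\Cone(\rho)/\iota(I)\cong C_0((0,1],A/I)$, there is an equivariant exact sequence of Banach algebras
$$0\longrightarrow C_0((0,1],I)\longrightarrow E\longrightarrow C_0((0,1)\times(0,1],A/I)\longrightarrow0.$$
Both ends are equivariantly contractible. The functor $\ell^1(H,\cdot)$ preserves exact sequences and homotopies, so $K_*(\ell^1(H,E))=0$.

Suppose that $K_*(E\rtimes_rG)=0$. By (\ref{eq-cone}), the inclusion $I\rtimes_rG\to\Cone(\rho\rtimes_rG)$ is then an isomorphism in $K$-theory. It factors as
$$I\rtimes_rG\longrightarrow\Cone(A\rtimes_rG\to\mathcal D)\longrightarrow\Cone(\rho\rtimes_rG).$$
The first map is an isomorphism in $K$-theory by excision, and hence so is the second. The two cones are extensions of $A\rtimes_rG$ by the suspensions of $\mathcal D$ and of $(A/I)\rtimes_rG$, respectively. By the five lemma $\Psi$ is an isomorphism in $K$-theory. This contradicts Theorem \ref{thm-ghost}.
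\end{proof}

\begin{corollary}
For the exact group $G$, the assembly map {\rm(\ref{eq-assembly})} is not surjective for the coefficient algebra $E$, nor for its unitization $\tilde E$. Moreover, $K_*(E\rtimes H)=0$ for all finite subgroups $H$ of $G$, although $K_*(E\rtimes_rG)\neq0$.
\end{corollary}
\begin{proof}
The assembly map for $E$ factors through $K_*(\ell^1(G,E))=0$. The equivariant splitting $\tilde E=E\oplus\C$ gives $K_*(\tilde E\rtimes_rG)=K_*(E\rtimes_rG)\oplus K_*(C_r^*(G))$, and $K_*(\ell^1(G,\tilde E))$ maps into the second summand. For finite $H$ we have $E\rtimes H=\ell^1(H,E)$.
\end{proof}

\begin{remark}
It is the character $\chi$ which has no selfadjoint counterpart. If $A$ were a $C^*$-algebra, exactness of $G$ would force $\chi\otimes\id$ to factor through $C_r^*(G)\otimes\K$, and $G$ would be amenable. In our algebra the blocks can be multiplied only in the forward direction, and each such product stays in a coset of a finite subgroup. We do not know whether $G$ satisfies the Baum--Connes conjecture with coefficients in $C^*$-algebras.
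\end{remark}

\end{document}
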